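\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\GL}{\mathscr L}
\newcommand{\eps}{\varepsilon}
\newcommand{\err}{\operatorname{err}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{Laplacian Eigenmaps without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the Gaussian graph Laplacian with parameter $t$, built from $n$ uniform points on a closed $d$-dimensional manifold. We study how well its first $j$ eigenvectors reproduce the first $j$ Laplace--Beltrami eigenfunctions, uniformly in $j$ and with no assumption on the spacing of the eigenvalues $\mu_j$. If $\mu_jt\le1$, the squared error per coordinate is at most $\mu_jt/(nt^{d/2})+j/n+j^{-1/d}$, up to logarithmic factors. The first two terms are attained on every manifold, and the third is attained on spheres. A spectral gap only affects the third term. We also treat the range $\mu_jt>1$. The proof compares a resolvent of the graph Laplacian with its expectation, and uses relative perturbation theory at a complex energy.
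\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Laplacian Eigenmaps \cite{BN} represents a data set by the first $j$ eigenvectors of a graph Laplacian. For data on a manifold, these vectors approximate eigenfunctions of the Laplace--Beltrami operator, and many error bounds are available \cite{GGHS,CG,CW,W,GLV,D}. These bounds rely on a spectral gap. By Weyl's law, however, the relative gap at index $j$ is at most of order $j^{-1/d}$ and is of order $1/j$ on average. It may also vanish. Bounds that divide by the gap therefore deteriorate quickly as the embedding dimension grows.

Our starting point is the non-asymptotic eigenspace bound of Wahl \cite[Corollary~2]{W}. We remove its two spectral hypotheses, and we determine the stochastic error as a function of $n$, $t$ and $j$ up to logarithmic factors.

\subsection{Laplacian Eigenmaps}

Let $X_1,\dots,X_n\in\R^p$ and $w_t(x,y)=(4\pi t)^{-d/2}\exp(-|x-y|^2/(4t))$. The empirical graph Laplacian is the matrix given by
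\[
(\GL u)_i=\frac1{nt}\sum_{l=1}^nw_t(X_i,X_l)(u_i-u_l).
\]
We write $u_1,\dots,u_n$ for orthonormal eigenvectors, ordered by increasing eigenvalue and chosen as a function of $\GL$. The effective number of neighbors of a point is
\[
N=nt^{d/2}.
\]

\begin{assumption}\label{ass}
The points $X_1,\dots,X_n$ are independent and uniform on a smooth closed submanifold $\M\subseteq\R^p$ of dimension $d\ge1$ and volume $1$. Moreover, $t\in(0,1]$, $N\ge(\log n)^{C_0}$ and $n\ge n_0$, with sufficiently large constants $C_0=C_0(d)$ and $n_0=n_0(\M)$.
\end{assumption}

\subsection{Laplace--Beltrami operator, spectral function and heat kernel}

Let $H=-\Delta$ be the Laplace--Beltrami operator of $\M$, with eigenvalues $0=\mu_1=\dots=\mu_m<\mu_{m+1}\le\cdots$, orthonormal eigenfunctions $\phi_i$ and heat kernel $k_s$. Balls $B(x,r)\subseteq\M$ refer to the Euclidean distance. We use the following classical facts.

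\begin{description}
\item[(C1)] (Spectral function, \cite{H,X}.) For $\lambda\ge1$, $x\in\M$ and $v\in T_x\M$ with $|v|\le c$,
\begin{gather}
\sum_{|\sqrt{\mu_i}-\lambda|\le1}\big(\phi_i(x)^2+\lambda^{-2}|\nabla\phi_i(x)|^2\big)\le C\lambda^{d-1},\label{cluster}\\
\sum_{\mu_i\le\lambda^2}\phi_i(x)\phi_i(\exp_xv)=\int_{|\xi|\le\lambda}\cos\langle\xi,v\rangle\frac{d\xi}{(2\pi)^d}+O\big(\lambda^{d-1}(1+\lambda|v|)^2\big).\label{weyl}
\end{gather}
In particular, $\mu_j\asymp j^{2/d}$, $\mu_{j+1}-\mu_j\le Cj^{-1/d}\mu_j$ and $\sum_{i\le j}\phi_i^2\le Cj$ for $j>m$.

\item[(C2)] (Heat kernel, \cite{CLY} and \cite[Section~3]{W}.) For $a,b\in\{0,1\}$ and $s>0$,
\[
|\nabla_x^a\nabla_y^bk_s(x,y)|\le Cs^{-(a+b)/2}(s\wedge1)^{-d/2}e^{-c|x-y|^2/s}.
\]
If $|x-y|^4\le t\le c$, then $w_t(x,y)/k_t(x,y)=1+O(t+|x-y|^4/t)$. For $t\le1$, we also have $\iint w_t(x,y)(f(x)-f(y))^2\,dx\,dy\le Ct\|f\|_{H^1}^2$.

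\item[(C3)] (Sobolev embedding and elliptic regularity.) For $\rho\le c$, let $F_\rho$ be the span of the $\phi_i$ with $\mu_i\le\rho^{-2}$. The Hilbert norms
\[
|f|_x^2=\|f\|^2+\sum_{l=0}^d\rho^{2l-d}\int_{B(x,4\rho)}|\nabla^{l+1}f|^2
\]
on $F_\rho$ satisfy $\sup_{B(x,3\rho)}|\nabla f|\le C|f|_x$. If a measure $\nu$ gives mass at most $C\rho^d$ to each ball of radius $\rho$, then $\int|f|_x^2\,\nu(dx)\le C\|f\|_{H^1}^2$.
\end{description}

\subsection{Main results}

Let $Sf=n^{-1/2}(f(X_1),\dots,f(X_n))^\top$. We measure the error of the $j$-dimensional eigenmap by
\[
\err_j=\frac1{\sqrt j}\inf_{O\in O(j)}\big\|(S\phi_1,\dots,S\phi_j)-(u_1,\dots,u_j)O\big\|_2,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. The results involve a stochastic error $\eps_j$, a bias $b_j$ and a spectral resolution $\eta_j$, defined by
\[
\eps_j^2=\frac{e^{2\mu_jt}-1}N+\frac jn,\qquad b_j=te^{\mu_jt},\qquad
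\eta_j=\eps_j^2+e^{\mu_jt}\Big(t+\sqrt{\frac tN}+\sqrt{\frac{j^{1-1/d}}n}\Big).
\]
If $d\ge2$ and $\mu_jt\le1$, then $\eps_j^2\asymp\mu_jt/N$ and $b_j\asymp t\le Cj^{-2/d}$. An event holds \emph{with high probability} if its complement has probability $O(n^{-D})$ for every $D$, with a constant depending only on $\M$ and $D$.

\begin{thm}\label{thm1}
Under Assumption \ref{ass}, the following holds with high probability for all $m<j\le n$. We have
\begin{equation}\label{gapfree}
\err_j^2\le Cj^{-1/d}+(\log n)^C(\eps_j^2+b_j).
\end{equation}
If $\mu_{j+1}>\mu_j$, we also have
\begin{equation}\label{withgap}
\err_j^2\le(\log n)^C\Big(\eps_j^2+j^{-1/d}\Big(\frac{\mu_{j+1}}{\mu_{j+1}-\mu_j}\Big)^2\eta_j^2\Big).
\end{equation}
\end{thm}

We deduce this from a statement about single eigenfunctions. It shows that $S\phi_j$ is spread over a narrow band of empirical eigenvectors, however closely the eigenvalues are spaced.

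\begin{thm}\label{thm2}
Under Assumption \ref{ass}, with high probability, for all $m<j\le n$ and $g\in(0,1]$,
\[
\sum_{i\le n:\ |\mu_i-\mu_j|\ge g\mu_j}\langle u_i,S\phi_j\rangle^2\le(\log n)^C\Big(\eps_j^2+\frac{je^{2\mu_jt}}{ng}+\frac{\eta_j^2}{g^2}\Big).
\]
\end{thm}

The third result gives matching lower bounds.

\begin{thm}\label{thm3}
Suppose that Assumption \ref{ass} holds, and let $m<j\le n$.
\begin{itemize}
\item[(i)] If $\mu_jt\le1$, then $\E\err_j^2\ge c\eps_j^2$.
\item[(ii)] If $\eps_j\le1$ and $b_j\le1$, then $\E\err_j^2\ge(\log n)^{-C}\eps_j^2$.
\item[(iii)] If $\M$ is a round sphere, $j$ is the middle index of an eigenspace and $\mu_jt\le1$, then $\E\err_j^2\ge cj^{-1/d}$.
\end{itemize}
\end{thm}

Thus, up to logarithmic factors, \eqref{gapfree} is the best possible gap-free bound in the range $\mu_jt\le1$. Whenever $j^{-1/d}+b_j\le\eps_j^2\le1$, the error is of order $\eps_j$ on \emph{every} manifold, again up to logarithms.

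For comparison, \cite[Corollary~2]{W} assumes $\mu_{j+1}>\mu_j$, $\mu_{j+1}t\le1$ and $N\ge C\log n$, and gives
\begin{equation}\label{old}
\err_j\le C\Big(\frac1{\mu_{j+1}-\mu_j}\sqrt{\frac{\log n}{Nt^2}}+\frac{\mu_{j+1}}{\mu_{j+1}-\mu_j}\,t\log^2(e/t)+\mu_jt\Big).
\end{equation}
This is informative only if $Nt$ is large, so nothing is lost through our condition on $N$. For every admissible $t$, the right-hand side of \eqref{old} is bounded away from zero once $j\ge n^{d/(d+2)}$. For a gap of average size, this happens already at $j\ge n^{1/3}$. In contrast, \eqref{gapfree} with $t=1/\mu_j$ gives $\err_j^2\le(\log n)^C(j/n+j^{-1/d})$, which remains small up to $j=n/(\log n)^{C'}$.

Wahl conjectured that the stochastic error in \eqref{old} can be lowered to $N^{-1/2}$, at the price of further restrictions on $d$, $j$ and the gap. For $\mu_jt\le1$ we have $\eps_j\le CN^{-1/2}$ and $\eta_j\le C(t+\eps_j)$. Hence \eqref{withgap} proves the eigenspace part of this conjecture, up to logarithms and without such restrictions.

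The closest other results are the following. Cheng and Wu \cite{CW} obtain the stochastic error $(Nt)^{-1/2}$ for finitely many simple eigenvalues. For compactly supported kernels, Garc\'ia Trillos, Li and Venkatraman \cite{GLV} and Divol \cite{D} obtain the order $N^{-1/2}$. They allow more general distributions and a stronger norm, but require a gap. Divol expects the order $\sqrt{t/N}$ in the empirical $L^2$ norm, which is our $\eps_j$ for fixed $j$ and $d\ge2$. Armstrong and Venkatraman \cite{AV} treat sparse Poisson clouds in Euclidean domains, with eigenvector bounds proportional to the inverse gap. Stankewitz and Wahl \cite{SW} analyze eigenspaces of kernel matrices under a condition on the gap and the relative rank.

We have not optimized the powers of $\log n$, and we do not claim that $b_j$ and $\eta_j$ are optimal.

\subsection{Previous and new proof map}

In \cite{W}, the graph Laplacian is compared with the heat semigroup in operator norm, and the Davis--Kahan bound is applied. We change both steps.

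First, a direct comparison of $\GL$ with its expectation produces second order terms of relative size $1/N$. This is much larger than $\eps_j^2$ when $\mu_jt$ is small. We therefore pass to the resolvent $P=(I+T\GL)^{-1}$ at an intermediate time $T\ge t$, and to its expectation $\bar P$:
\[
\GL\ \overset{(1)}{\longrightarrow}\ \frac{I-P}T\ \overset{(2)}{\longrightarrow}\ \frac{I-\bar P}T\ \overset{(3)}{\longrightarrow}\ \psi(H)\ \overset{(4)}{\longrightarrow}\ H.
\]
Steps (1) and (4) leave the eigenvectors unchanged, so the function $\psi$ never has to be computed. Step (2) is a stochastic error (Section~\ref{sec:stoch}), and step (3) is an approximation error (Section~\ref{sec:approx}). The use of a massive resolvent together with sensitivity estimates comes from stochastic homogenization \cite{GO}.

Second, we use a relative perturbation bound in the style of \cite{JW,SW}, in which the imaginary part of the energy takes the place of the gap (Lemma~\ref{lem:pert}). The frequency concentration in Theorem \ref{thm2} is analogous to the one found for the weakly disordered Anderson model in \cite{SSW}.

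\paragraph{Further notation.}
Constants $c,C>0$ depend only on $\M$. We write $a\lesssim b$ if $a\le(\log n)^Cb$, with an exponent that depends only on $d$, and not on $C_0$. A quantity is \emph{negligible} if it is $O(n^{-D})$ for every $D$. All parameters below lie between fixed powers of $n$, and we omit negligible terms from the displays. The symbol $\|\cdot\|$ denotes the Euclidean, $L^2(\M)$ or operator norm, $\|\cdot\|_\infty$ is the supremum norm, and $\|f\|_{C^1}=\|f\|_\infty+\|\nabla f\|_\infty$. Finally,
\[
h=\sqrt t,\qquad K=e^{-tH},\qquad L=(I-K)/t.
\]

\section{The resolvent of the graph Laplacian}\label{sec:stoch}

In Sections \ref{sec:stoch} and \ref{sec:approx}, we assume $t\le T\le C(\log n)^{-C_0}$ and set
\[
\ell=\sqrt T\log^2n,\qquad\gamma=\gamma(T)=\frac{t^{1-d/2}+T^{1-d/2}}n.
\]
For functions on a finite subset $\Y$ of a Euclidean space, put
\[
\langle u,v\rangle_n=\frac1n\sum_{y\in\Y}u(y)v(y),\qquad
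\cE(u)=\frac1{2n^2t}\sum_{x,y\in\Y}w_t(x,y)(u(x)-u(y))^2.
\]
The normalization by $n$ is kept whatever the size of $\Y$. Let $\GL$ be the operator of the form $\cE$, and let $P=(I+T\GL)^{-1}$. If $\Y$ is the sample, the isometry $S$ identifies $\GL$ with the matrix defined above. The operator $P$ is the transition matrix of the random walk generated by $-\GL$, stopped at an independent exponential time of mean $T$. Define
\begin{equation}\label{yosida}
\cB(f)=T^{-1}\langle f,(I-P)f\rangle_n=\min_v\big\{\cE(v)+T^{-1}\|v-f\|_n^2\big\}.
\end{equation}
The minimum is attained at $v=Pf$.

\subsection{Locality and Lipschitz regularity}

Let $\kappa=(\log n)^{-d-5}$. Partition $\M$ into cells of diameter at most $\kappa h$ and volume at least $c(\kappa h)^d$. For a finite set $\Y\subseteq\M$, let $\varrho$ be the function that equals $|\Y\cap Q|/(n\operatorname{vol}Q)$ on the cell $Q$. We call $\Y$ \emph{regular} if $|\varrho-1|\le\kappa$. By Bernstein's inequality, with high probability the sample is regular and stays regular after any two points are moved or deleted.

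For regular $\Y$, divide each cell into pieces of equal volume, one for each point of $\Y$ in the cell. Write $x^*$ for the point assigned to $x\in\M$, and extend functions on $\Y$ by $\tilde u(x)=u(x^*)$, as in \cite{BIK,GGHS}. Then
\[
\|u\|_n^2=\int\varrho\,\tilde u^2,\qquad\cE(u)=\frac1{2t}\iint\tilde w(x,y)(\tilde u(x)-\tilde u(y))^2\,dx\,dy,
\]
where $\tilde w(x,y)=\varrho(x)\varrho(y)w_t(x^*,y^*)$. By (C2),
\begin{equation}\label{kernels}
|\tilde w-k_t|\le C\kappa(\log n)\,k_t\qquad\text{for }|x-y|\le h\log n,
\end{equation}
and both kernels are negligible at larger distances. Hence $\|u\|_n\asymp\|\tilde u\|$ and $\cE(u)\asymp\langle\tilde u,L\tilde u\rangle$. If $f\in F_\rho$ with $\rho\ge h/\log n$, then (C3) and $L\le\min(H,1/t)$ give
\begin{equation}\label{smooth}
\|\tilde f-f\|\le C\kappa h\|f\|_{H^1},\qquad\cB(f)\le\cE(f)\le C\|f\|_{H^1}^2.
\end{equation}

The first lemma is a Combes--Thomas type estimate. Its hypothesis holds for subsets of regular sets, and for their images under maps with a bounded bi-Lipschitz constant.

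\begin{lemma}\label{lem:local}
Suppose that $n^{-1}\sum_{y\in\Y}w_t(x,y)e^{|x-y|/h}\le C$ for all $x\in\Y$. Then the probability that the walk started at $z\in\Y$ reaches distance $\ell$ from $z$ before it is stopped is negligible.
\end{lemma}

\begin{proof}
Let $q(x)$ be the probability that the walk started at $x$ reaches distance $\ell$ from $z$ before it is stopped. Then $(I+T\GL)q(x)=0$ if $|x-z|<\ell$. Put $\chi(x)=\exp((\ell-|x-z|)_+/(C_1\sqrt T))-1$. Testing the equation with $\chi^2q$ gives
\[
\|\chi q\|_n^2+T\cE(\chi q)=\frac T{2n^2t}\sum_{x,y}w_t(x,y)(\chi(x)-\chi(y))^2q(x)q(y).
\]
With $a=|x-y|/(C_1\sqrt T)$, we have $(\chi(x)-\chi(y))^2\le a^2e^a(\chi(x)+1)(\chi(y)+1)$. For a large constant $C_1$, the right-hand side of the display is therefore at most $\frac14\|(\chi+1)q\|_n^2$. Thus $\|\chi q\|_n\le\|q\|_n\le(|\Y|/n)^{1/2}$, and $q(z)\le|\Y|^{1/2}/\chi(z)$. This is negligible, since $|\Y|\le2n$ for all sets we consider.
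\end{proof}

For a function $U$ on $\M$, let $[U]=\sup|U(x)-U(y)|/(|x-y|+h)$, where $x$ and $y$ lie in the same component. Lipschitz estimates for denser graphs were proved in \cite{CGL}. Here we use a perturbation argument of Cordes--Nirenberg type.

\begin{lemma}\label{lem:lip}
Let $\Y$ be regular, $f\in C^1(\M)$ and $u=Pf$. Then
\[
\|\tilde u-f\|_\infty\le C\ell\|f\|_{C^1},\qquad[\tilde u]\lesssim\|f\|_{C^1}.
\]
\end{lemma}

\begin{proof}
Let $\|f\|_{C^1}=1$, so that $|u|\le1$. The first claim follows from Lemma \ref{lem:local}. The equation for $u$ reads
\[
\varrho(x)(\tilde u-\tilde f)(x)+\frac Tt\int\tilde w(x,y)(\tilde u(x)-\tilde u(y))\,dy=0.
\]
Let $\omega=(\tilde w-k_t)\mathbf 1(|x-y|\le h\log n)$ and $G(x)=t^{-1}\int\omega(x,y)(\tilde u(x)-\tilde u(y))\,dy$. Then $(I+TL)\tilde u=f+r-TG$ with $\|r\|_\infty\le C\ell$. Consequently,
\begin{equation}\label{neumann}
\tilde u=\frac t{T+t}\sum_{l\ge0}\Big(\frac T{T+t}\Big)^lK^l(f+r-TG).
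\end{equation}
By (C2), $[K^lf]\le C$ and $[K^lr]\le C\ell/\sqrt{(l+1)t}$. For $l\ge1$, the symmetry of $\omega$ gives
\[
\nabla K^lG(x)=\frac1{2t}\iint\omega(y,y')(\tilde u(y)-\tilde u(y'))\big(\nabla_xk_{lt}(x,y)-\nabla_xk_{lt}(x,y')\big)\,dy\,dy'.
\]
The first difference is at most $2h(\log n)[\tilde u]$. The second is at most $Ch\log n$ times the supremum of $|\nabla_x\nabla_yk_{lt}(x,\cdot)|$ over $B(y,2h\log n)$. The integral of this supremum in $y$ is at most $C(\log n)^d/(lt)$. Together with \eqref{kernels}, this yields
\[
[K^lG]\le\frac{C\kappa(\log n)^{d+3}}{(l+1)t}[\tilde u].
\]
The same bound holds for $l=0$, because $[G]\le2\|G\|_\infty/h$. Summing in \eqref{neumann}, we get $[\tilde u]\le C+C\ell/\sqrt T+C\kappa(\log n)^{d+4}[\tilde u]$. The last term can be absorbed.
\end{proof}

\subsection{The effect of one observation}

Let $\Y$ be regular and $z\in\M\setminus\Y$. For functions on $\Y\cup\{z\}$, put
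\[
\Delta_z(f)=\cB_{\Y\cup\{z\}}(f)-\cB_\Y(f).
\]
By \eqref{yosida}, this quadratic form is non-negative. To bound it, we extend the minimizer $v=P_\Y f$ to $z$ by the value $K\tilde v(z)$. The kernel comparison behind \eqref{kernels} gives
\begin{equation}\label{cost}
\Delta_z(f)\le\frac C{nt}\iint k_t(z,y)k_t(z,y')(\tilde v(y)-\tilde v(y'))^2\,dy\,dy'+\frac{(K\tilde v(z)-f(z))^2}{nT}.
\end{equation}
Since $I-K^2\le2tL$, the first term has integral at most $C\cE(v)/n$ in $z$. It is also at most $C\cE(v)/N$ for every $z$. Indeed, $w_t(z,y)w_t(z,y')\le Ct^{-d/2}w_{2t}(y,y')$, and by (C2) the same holds for the heat kernel up to a negligible term.

\begin{lemma}\label{lem:infl}
Let $\Y$ be regular and $f\in F_\rho$ with $\rho\ge h/\log n$. Then
\[
\Delta_z(f)\lesssim\frac{\|f\|_{C^1}^2}n,\qquad\int\Delta_z(f)\,dz\le\frac{C\|f\|_{H^1}^2}n.
\]
The first bound holds for all $f\in C^1(\M)$. Both bounds also hold for the increment of $\cE$ in place of $\cB$.
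\end{lemma}

\begin{proof}
The first bound follows from \eqref{cost} and Lemma \ref{lem:lip}. For the second, use $\cE(v)+T^{-1}\|v-f\|_n^2=\cB(f)$, the inequality $\|K\tilde v-f\|\le\|\tilde v-\tilde f\|+\|\tilde f-f\|+\|Kf-f\|$, and \eqref{smooth}. The increment of $\cE$ is at most $C(nt)^{-1}\int k_t(z,y)(f(z)-\tilde f(y))^2\,dy$. This gives the last claim, again by \eqref{smooth}.
\end{proof}

\begin{lemma}\label{lem:point}
Let $x\in\Y$, and suppose that $\Y$ and all sets $\Y\cup\{z\}$ are regular. There is a function $a$ on $\M$ with $\|a\|_\infty^2\lesssim\gamma$ and $\int a^2\lesssim\gamma/n$ such that
\[
|P_{\Y\cup\{z\}}f(x)-P_\Y f(x)|\le a(z)\|f\|_{C^1}\qquad\text{for all }f\in C^1(\M).
\]
\end{lemma}

\begin{proof}
Let $u=P_\Y f$ and $u'=P_{\Y\cup\{z\}}f$. Define $\chi=w_t(x,\cdot)$ on $\Y$ and $\chi(z)=0$. Subtracting the equations for $u$ and $u'$ at $x$ gives
\[
\big(\langle\chi,1\rangle_n+t/T\big)(u'-u)(x)=\langle\chi,u'-u\rangle_n+n^{-1}w_t(x,z)(u'(z)-u'(x)).
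\]
The first factor is at least $1/2$, and $\langle\chi,u'-u\rangle_n=-T\Delta_z(f,\chi)$. By the Cauchy--Schwarz inequality for $\Delta_z$ and Lemmas \ref{lem:lip} and \ref{lem:infl}, we may take
\[
a(z)\lesssim T\sqrt{\Delta_z(\chi)/n}+n^{-1}w_t(x,z)(|x-z|+h).
\]
The second summand has the required properties. For the first, let $v=P_\Y\chi\ge0$ and $q=\cE(v)+T^{-1}\|v\|_n^2$. Then $Tq=\langle\chi,v\rangle_n\le CK\tilde v(x)$. By Cauchy--Schwarz and the series in \eqref{neumann},
\[
(K\tilde v(x))^2\le Cq\,\big\langle k_t(x,\cdot),(T^{-1}+L)^{-1}k_t(x,\cdot)\big\rangle\le Cqt\sum_{l\ge0}\Big(\frac T{T+t}\Big)^lk_{(l+2)t}(x,x)\lesssim qn\gamma.
\]
Thus $q\lesssim n\gamma/T^2$. By \eqref{cost} and the remarks after it, $\Delta_z(\chi)\le Cq/N$ and $\int\Delta_z(\chi)\,dz\le Cq/n$. The claim follows.
\end{proof}

\subsection{Concentration of the resolvent}

From now on, $P$, $\cB$ and $\cE$ refer to the sample. Let
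\[
\bar Pf(x)=\E[Pf(X_1)\mid X_1=x].
\]
Since $\langle f',\bar Pf\rangle=\E\langle f',Pf\rangle_n$, this is a self-adjoint Markov operator on $L^2(\M)$. By Lemma \ref{lem:local}, it gives negligible mass to distances larger than $\ell$.

Fix $\mu\ge\mu_{m+1}$ and put $\|f\|_\mu^2=\|\nabla f\|^2+\mu\|f\|^2$. For a linear map $W$ with values in $F_\rho$, define
\[
\alpha(W)=\sup_{\|v\|=1}\|Wv\|_\mu^2,\qquad\beta(W)=\sup_{\|v\|=1}\big(\|\nabla Wv\|_\infty^2+\mu\|Wv\|_\infty^2\big).
\]

\begin{prop}\label{prop:fluct}
Let $\rho\ge h/\log n$ and $0\le E\le C\mu$. Let $Z$ be the operator on $F_\rho$ with quadratic form $\cB(f)-E\|f\|_n^2$, or with quadratic form $\cE(f)-E\|f\|_n^2$. For deterministic $W_1$ and $W_2$, with high probability,
\[
\|W_1^*(Z-\E Z)W_2\|^2\lesssim\frac{\alpha(W_1)\beta(W_2)+\alpha(W_2)\beta(W_1)}n+\frac{\beta(W_1)\beta(W_2)}{n^2}.
\]
\end{prop}

\begin{proof}
Suppose that the sample without $X_i$ is regular. Adding $X_i=z$ changes the form by the difference of two non-negative forms, namely the increment from Lemma \ref{lem:infl} and $Ef(z)^2/n$. If $A_z$ is the operator of either form, then
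\[
\|W_l^*A_zW_l\|\lesssim\beta(W_l)/n,\qquad\Big\|\int W_l^*A_zW_l\,dz\Big\|\le C\alpha(W_l)/n,\qquad l=1,2.
\]
The matrix $D=W_1^*A_zW_2$ satisfies $DD^*\le\|W_2^*A_zW_2\|\,W_1^*A_zW_1$, and the analogous inequality holds for $D^*D$. Now apply Lemma \ref{lem:conc}.
\end{proof}

\begin{prop}\label{prop:point}
With high probability, $\|Pf-\bar Pf\|_n\lesssim\sqrt\gamma\,\|f\|_{H^1}$ for all $f\in F_\ell$.
\end{prop}

\begin{proof}
Condition on $X_1=x$. Let $\chi$ be a smooth cutoff with $|\nabla\chi|\le C/\ell$ that equals $1$ on $B(x,\ell)$ and is supported in $B(x,2\ell)$. Put $f_x=\chi\cdot(f-f(x))$. By (C3), $\|f_x\|_{C^1}\le C|f|_x$. By Lemma \ref{lem:local}, $Pf(x)-f(x)=Pf_x(x)$ up to a negligible error.

Regard $f\mapsto Pf_x(x)$ as a random row vector on the Hilbert space $(F_\ell,|\cdot|_x)$. Lemmas \ref{lem:point} and \ref{lem:conc} show that, with high probability, $|Pf(x)-\bar Pf(x)|\lesssim\sqrt\gamma\,|f|_x$ for all $f\in F_\ell$. Take a union bound over the $n$ observations, and apply (C3) to the empirical measure.
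\end{proof}

\section{The approximation error}\label{sec:approx}

\subsection{A flat reference kernel}

Draw $n-1$ independent uniform points in $[-1/2,1/2]^d$. Keep those within distance $\ell$ of the origin, and add the origin. Let $\pi$ be the law, averaged over the points, of the stopped walk on this set started at $0$. It is a rotation invariant probability measure on the ball of radius $\ell$. For $x\ge0$, define
\[
\varphi(x)=\int\cos(v_1\sqrt x)\,\pi(dv),\qquad\psi(x)=\frac{1-\varphi(x)}T.
\]
If $H_0=-\Delta$ on $\R^d$, then $\varphi(H_0)f=\pi*f$.

\subsection{Comparison with a function of the Laplacian}

\begin{prop}\label{prop:mean}
The operator $\cD=\bar P-\varphi(H)$ satisfies, for all $f\in H^1(\M)$,
\[
\|\cD f\|\lesssim T^{3/2}\|f\|_{H^1},\qquad|\langle f,\cD f\rangle|\lesssim T^2\|f\|_{H^1}^2.
\]
\end{prop}

\begin{proof}
The operator $\cD$ is self-adjoint and annihilates constants. By Lemma \ref{lem:local} and the finite propagation speed of $\cos(s\sqrt H)$, it has range $\ell$, up to a negligible operator. Cover $\M$ by balls $B_0=B(x_0,\ell)$ with bounded overlap. We may subtract a local mean and apply a cutoff and the Poincar\'e inequality. For the first claim, it therefore suffices to show
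\begin{equation}\label{localclaim}
\|\cD f\|_{L^2(B_0)}\lesssim T^{3/2}\|\nabla f\|\qquad\text{if }\operatorname{supp}f\subseteq B(x_0,3\ell).
\end{equation}

Take normal coordinates $y$ on $B(x_0,10\ell)$, and replace $y_1$ by the integral of the volume density from $0$ to $y_1$. The resulting chart preserves volume. In this chart, $H=-\partial_a\mathrm g^{ab}\partial_b$ with $\mathrm g^{ab}=\delta^{ab}+O(\ell^2)$, and the distances in $\R^p$ and in the chart agree up to a factor $1+O(\ell^2)$.

For $|s|\le\ell$, Duhamel's formula gives
\[
\cos(s\sqrt H)f-\cos(s\sqrt{H_0})f=\int_0^s\frac{\sin((s-s')\sqrt H)}{\sqrt H}\,\partial_a(\mathrm g^{ab}-\delta^{ab})\partial_b\cos(s'\sqrt{H_0})f\,ds'.
\]
Since $H^{-1/2}\operatorname{div}$ is a contraction, it follows that
\begin{equation}\label{wave}
\|\varphi(H)f-\pi*f\|\le C\ell^3\|\nabla f\|.
\end{equation}

Next, consider only the observations that lie in the chart. Let $(\cE_1,P_1)$ be defined with distances in $\R^p$, and $(\cE_2,P_2)$ with distances in the chart. Up to negligible weights, the two kernels agree within a factor $1+O(\ell^2\log^2n)$. Hence $e=P_1f-P_2f$ satisfies
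\[
\|e\|_n^2+T\cE_1(e)=T(\cE_2-\cE_1)(P_2f,e)\lesssim T^2\cE_1(f)^{1/2}\cE_1(e)^{1/2},
\]
where we used $\cE_2(P_2f)\le\cE_2(f)$. By (C2), this gives $\E\|e\|_n^2\lesssim T^3\|\nabla f\|^2$.

Let $x\in B_0$. Walks from $x$ on two sets that agree within distance $\ell$ of $x$ can be coupled until they reach that distance. By Lemma \ref{lem:local} and the preservation of volume, we obtain, up to negligible operators,
\[
\E[P_1f(X_1)\mid X_1=x]=\bar Pf(x),\qquad\E[P_2f(X_1)\mid X_1=x]=\pi*f(x).
\]
Jensen's inequality gives $\|\bar Pf-\pi*f\|_{L^2(B_0)}^2\le\E\|e\|_n^2$. Together with \eqref{wave}, this proves \eqref{localclaim}.

For the second claim, take a smooth partition of unity $(\chi_a)$ at scale $\ell$. Let $c_a$ be the mean of $f$ over a ball of radius $C\ell$ containing the support of $\chi_a$, and put $f'=\sum_ac_a\chi_a$. The Poincar\'e inequality gives
\[
\ell^{-2}\|f-f'\|^2+\|\nabla f'\|^2+\ell^{d-2}\sum_{a\sim b}(c_a-c_b)^2\le C\|\nabla f\|^2,
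\]
where $a\sim b$ means that the supports are within distance $\ell$. Since $\cD1=0$,
\[
\langle f,\cD f\rangle=\langle f-f',\cD(f+f')\rangle-\frac12\sum_{a,b}\langle\chi_a,\cD\chi_b\rangle(c_a-c_b)^2.
\]
By the first claim, $|\langle\chi_a,\cD\chi_b\rangle|\lesssim T^{3/2}\ell^{d-1}$, and this entry is negligible unless $a\sim b$. Both terms are thus $\lesssim T^{3/2}\ell\|f\|_{H^1}^2$.
\end{proof}

\begin{corollary}\label{cor}
We have $\psi'\asymp1$ on $[0,\ell^{-2}]$. With high probability, the following holds for all $f\in F_\ell$ and all $u$ that are $\langle\cdot,\cdot\rangle_n$-orthogonal to $F_\ell$:
\[
\|Pf-\varphi(H)f\|_n\lesssim(\sqrt\gamma+T^{3/2})\|f\|_{H^1},\qquad\cB(u)\ge c\ell^{-2}\|u\|_n^2.
\]
\end{corollary}

\begin{proof}
On $[0,\ell^{-2}]$, the derivative
\[
\psi'(x)=\frac1{2T}\int v_1^2\,\frac{\sin(v_1\sqrt x)}{v_1\sqrt x}\,\pi(dv)
\]
lies between $\psi'(0)/2$ and $\psi'(0)$. Let $\phi=\phi_{m+1}$ and $v=P\phi$. For a regular sample, $\cB(\phi)\le C$ by \eqref{smooth}. Moreover, $\|\tilde v-\phi\|\le C\ell$, so that $\cB(\phi)\ge c\langle\tilde v,L\tilde v\rangle\ge c$. Proposition \ref{prop:mean} now gives $\psi(\mu_{m+1})\asymp1$, and the first claim follows.

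For $f\in F_\ell$, we have $\|\bar Pf-f\|_\infty\le C\ell\|f\|_{C^1}$ and $\|\varphi(H)f-f\|\le\ell\|\nabla f\|$. By \eqref{cluster}, it follows that $\|\cD f\|_\infty^2\le C\ell^{2-d}\|f\|_{H^1}^2\lesssim n\gamma\|f\|_{H^1}^2$. Apply \eqref{psd} to the form $\|\cD f\|_n^2$ on $(F_\ell,\|\cdot\|_{H^1})$, whose mean is $\lesssim T^3$. This gives $\|\cD f\|_n^2\lesssim(T^3+\gamma)\|f\|_{H^1}^2$. The second claim now follows from Proposition \ref{prop:point}.

Finally, let $\|u\|_n=1$ and $v=Pu$, and let $f$ be the projection of $\tilde v$ onto $F_\ell$. On the orthogonal complement of $F_\ell$ we have $L\ge c\ell^{-2}$. Therefore $\|\tilde v-f\|^2\le C\ell^2\cE(v)$, while $\|\tilde f-f\|\le C\kappa$ by \eqref{smooth}. Since $u$ is orthogonal to $f$,
\[
1\le\|u-f\|_n\le\|u-v\|_n+C\|\tilde v-\tilde f\|\le C\ell\,\cB(u)^{1/2}+C\kappa.\qedhere
\]
\end{proof}

\section{Proofs of the main results}

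We first record two estimates. By \eqref{psd} and (C1), for each $k\le n$, with high probability,
\begin{equation}\label{gram}
\|S^*S-I\|\lesssim\sqrt{k/n}\qquad\text{on }\operatorname{span}(\phi_1,\dots,\phi_k).
\end{equation}
Next, let $t\le(\log n)^{-C_0}$, and regard $S$ as a map on $F_{h/\log n}$. As in \cite{W}, with high probability,
\begin{equation}\label{crude}
\|t\GL-(I-SKS^*)\|\lesssim N^{-1/2}+t.
\end{equation}
Indeed, by Bernstein's inequality and (C2), the degrees $n^{-1}\sum_lw_t(X_i,X_l)$ differ from $1$ by $\lesssim N^{-1/2}+t$. By (C2) and the Schur test, replacing $w_t$ by $k_t$ changes the weight matrix by $\lesssim t$. The part of $k_t$ coming from $\mu_i>(\log n)^2/t$ is negligible.

\subsection{Proof of Theorem \ref{thm2}}

By a union bound, it suffices to fix $j$ and a dyadic $g\ge n^{-1}$. The left-hand side is at most $\|S\phi_j\|^2\lesssim1$. We may therefore assume that $\eps_j,b_j\le(\log n)^{-C_0}$. Write $\mu=\mu_j$ and $\theta=e^{-\mu t}$, and note that $\mu t\le\log n$.

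\paragraph{Reduction to four estimates.}
We will choose a time $\tau\in\{t,T\}$, a length $\rho\le\mu^{-1/2}$ with $\tau\lesssim\rho^2\lesssim\tau$, and a matrix $B$ with the same ordered eigenvectors as $\GL$. We will also choose an increasing function $\psi$ on $[0,\rho^{-2}]$ with $0\le\psi(\mu)\le C\mu$, and a number $\sigma\gtrsim\theta$. Put $F=F_\rho$ and $\gamma=\gamma(\tau)$, and let $Q$ be the projection onto $(SF)^\perp$. The choices will ensure that, with high probability,
\begin{align}
|\psi(x)-\psi(\mu)|&\ge\sigma|x-\mu|&&\text{for }0\le x\le\rho^{-2},\label{P1}\\
Q(B-\psi(\mu))Q&\ge\sigma\rho^{-2}Q,\label{P2}\\
|\E\langle Sf,BSf\rangle-\langle f,\psi(H)f\rangle|&\lesssim(\tau+\gamma/\tau)\|f\|_\mu^2&&\text{for }f\in F,\label{P3}\\
\|QBSf\|&\lesssim(\sqrt\gamma/\tau+\sqrt\tau)\|f\|_\mu&&\text{for }f\in F.\label{P4}
\end{align}
They will also give
\begin{equation}\label{budget}
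\frac{\mu\gamma}{\theta^2}\lesssim\eps_j^2,\qquad\frac\tau\theta+\frac\gamma{\theta^2\tau}\lesssim\eta_j.
\end{equation}

\paragraph{The case $\mu t\le(\log n)^{-5}$.}
Here $\theta\asymp1$. Choose
\[
\tau=T=\min\Big\{t+\frac{\eps_j}{\sqrt\mu},\ \frac1{\mu(\log n)^5}\Big\},\qquad\rho=\ell,\qquad B=\GL(I+T\GL)^{-1}=\frac{I-P}T,
\]
and take $\psi$ from Section \ref{sec:approx}. We have $\mu\ell^2\le1/\log n$, so Corollary \ref{cor} gives \eqref{P1} and \eqref{P2} with a constant $\sigma$. It also gives \eqref{P4}, because $QBSf=-T^{-1}QS(Pf-\varphi(H)f)$. Estimate \eqref{P3} follows from Proposition \ref{prop:mean}.

Since $t\le T\le1/\mu$, we have $\mu\gamma\le C(\mu t/N+j/n)\le C\eps_j^2$. Hence $T+\gamma/T\lesssim t+\eps_j\mu^{-1/2}+\eps_j^2\lesssim\eta_j$, which is \eqref{budget}.

\paragraph{The case $\mu t>(\log n)^{-5}$.}
Choose
\[
\tau=t,\qquad\rho=h/\log n,\qquad B=\GL,\qquad\psi(x)=(1-e^{-tx})/t,\qquad\sigma=c\theta/(\log n)^2.
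\]
Then \eqref{P1} is elementary. We have $\gamma=2t/N$ and $\theta^{-2}/N\lesssim\eps_j^2$, which gives \eqref{budget}. By (C2), $|w_t-k_t|\lesssim tk_t$ up to a negligible term. This gives \eqref{P3}, where the factor $(n-1)/n$ in the expectation contributes $1/n\le\gamma/\tau$.

Since $(N^{-1/2}+t)/\theta\lesssim(\log n)^{-C_0}$ and $1-t\psi(\mu)=\theta$, estimate \eqref{crude} yields $Q(\GL-\psi(\mu))Q\ge\theta Q/(2t)$. This proves \eqref{P2}. The same estimate gives \eqref{P4}, because $QS=0$ and $\|f\|\lesssim h\|f\|_\mu$.

\paragraph{Application of the perturbation bound.}
We apply Lemma \ref{lem:pert} on $F\oplus(SF)^\perp$, with
\[
R(f,u)=Sf+u,\qquad\hat A=B-\psi(\mu),\qquad A=(\psi(H)-\psi(\mu))\oplus Q\hat AQ,\qquad s=\sigma g\mu,
\]
and with $\phi=\phi_j$. By \eqref{gram}, $\|R^*R-I\|\le1/10$. By \eqref{P1} and \eqref{P2}, the $i$th smallest eigenvalue of $A$ has modulus at least $s$ whenever $|\mu_i-\mu|\ge g\mu$. It remains to estimate $\delta=\|WVW\|$ and $\|W^2V\phi_j\|$.

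On $(SF)^\perp$ we have $\|W\|^2\lesssim\tau/\theta$. On $F$ we have $W^2\lesssim\theta^{-1}(|H-\mu|+g\mu)^{-1}$. Lemma \ref{lem:sums} and the Cauchy--Schwarz inequality give, for the restrictions to $F$,
\begin{align*}
\alpha(W)&\lesssim\frac1{\theta g},&\beta(W)&\lesssim\frac1\theta\Big(\frac{n\gamma}\tau+\frac{j^{1-1/d}}g\Big),\\
\alpha(W^2)&\lesssim\frac1{\theta^2g^2\mu},&\beta(W^2)&\lesssim\frac1{\theta^2\mu}\Big(n\mu\gamma+\frac jg+\frac{j^{1-1/d}}{g^2}\Big).
\end{align*}
For the map $a\mapsto a\phi_j$ from $\R$ to $F$, we have $\alpha=2\mu$ and $\beta\le C\mu j^{1-1/d}$. Put
\[
\zeta=\frac1g\Big(\frac\tau\theta+\frac\gamma{\theta^2\tau}+\frac1\theta\sqrt{\frac{j^{1-1/d}}n}\Big).
\]
By \eqref{budget}, $\zeta\lesssim\eta_j/g$, so we may assume that $\zeta\le1$.

The block of $V$ on $(SF)^\perp$ vanishes. The block on $F$ is the sum of its mean, controlled by \eqref{P3}, and the fluctuation in Proposition \ref{prop:fluct} with $E=\psi(\mu)$. The off-diagonal block is controlled by \eqref{P4}. Taking these three contributions in turn, we get
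\[
\delta\lesssim\frac{\tau+\gamma/\tau}{\theta g}+\Big(\sqrt{\frac{\alpha(W)\beta(W)}n}+\frac{\beta(W)}n\Big)+\sqrt{\frac\tau\theta}\,\frac{\sqrt\gamma/\tau+\sqrt\tau}{\sqrt{\theta g}}\lesssim\sqrt\zeta
\]
and
\begin{align*}
\|W^2V\phi_j\|^2&\lesssim\Big(\frac{\tau+\gamma/\tau}{\theta g}\Big)^2+\frac1{\theta^2}\Big(\mu\gamma+\frac j{ng}+\frac{j^{1-1/d}}{ng^2}\Big)+\frac{\tau^2}{\theta^2}\Big(\frac\gamma{\tau^2}+\tau\Big)\mu\\
&\lesssim\frac1{\theta^2}\Big(\mu\gamma+\frac j{ng}\Big)+\zeta^2.
\end{align*}
Lemma \ref{lem:pert} and \eqref{budget} complete the proof.\qed

\subsection{Proof of Theorem \ref{thm1}}

Let $\Phi=(S\phi_1,\dots,S\phi_j)$, $U=(u_1,\dots,u_j)$ and $\hat\Pi=UU^\top$. We have $\err_j\le C$ by (C1) and $\eta_j\ge b_j$. Both claims are therefore trivial unless $\eps_j,b_j\le(\log n)^{-C_0}$, which we now assume.

\paragraph{Reduction to single eigenfunctions.}
Let $M=U^\top\Phi$ and $|M|=(M^\top M)^{1/2}$. Choosing $O$ from the polar decomposition of $M$ gives
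\[
j\err_j^2\le\|(I-\hat\Pi)\Phi\|_2^2+\||M|-I\|_2^2.
\]
Moreover,
\[
\||M|-I\|_2\le\|M^\top M-I\|_2\le\|\Phi^\top\Phi-I\|_2+\|\Phi\|\,\|(I-\hat\Pi)\Phi\|_2.
\]
By \eqref{gram}, it follows that
\begin{equation}\label{reduce}
j\err_j^2\le C\sum_{a\le j}\sum_{i>j}\langle u_i,S\phi_a\rangle^2+(\log n)^Cj^2/n.
\end{equation}
The terms with $a\le m$ are negligible. Indeed, $\cE(\phi_a)$ is negligible, while the $(m+1)$st eigenvalue of $\GL$ is at least $c$ by \eqref{kernels} and the min-max principle.

\paragraph{Summation.}
For $m<a\le j$, put $g_a=(\mu_{j+1}-\mu_a)/\mu_{j+1}$. By \eqref{weyl},
\begin{equation}\label{count}
|\{a:g_a\le g\}|\le Cj(g+j^{-1/d}),\qquad g_j\le Cj^{-1/d}.
\end{equation}
Let $\nu^2=je^{2\mu_jt}/n$. The inner sum in \eqref{reduce} is at most $C$ by \eqref{gram}. By Theorem \ref{thm2}, it is also at most
\[
\Lambda\big(\eps_j^2+\nu^2/g_a+\eta_j^2/g_a^2\big),\qquad\Lambda=(\log n)^C.
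\]
Since $\mu_jt\le\log n$, we have $\nu\lesssim\eps_j$ and $\eta_j\lesssim\eps_j^2+b_j+\eps_jj^{-1/(2d)}$.

To prove \eqref{gapfree}, use the first bound for $g_a\le g_0:=j^{-1/d}+\Lambda\eta_j$ and the second bound otherwise. Dyadic summation with \eqref{count} gives
\[
\err_j^2\le Cg_0+(\log n)^C\eps_j^2+C\Lambda\eta_j^2/g_0.
\]
The last term is at most $Cg_0$, and $g_0\le2j^{-1/d}+(\log n)^C(\eps_j^2+b_j)$.

To prove \eqref{withgap}, use the second bound throughout. Since $g_a\ge g_j$, \eqref{count} gives
\[
\sum_a\frac1{g_a}\le Cj\log n+C\frac{j^{1-2/d}}{g_j^2},\qquad\sum_a\frac1{g_a^2}\le C\frac{j^{1-1/d}}{g_j^2}.
\]
The claim follows because $\nu^2j^{-1/d}\le\eta_j^2$.\qed

\subsection{Proof of Theorem \ref{thm3}}

We keep the notation $\Phi$, $U$ and $\hat\Pi$. Let $e=\sqrt j\err_j=\|\Phi-UO\|_2$ for an optimal $O$, and let $Q$ now denote the projection onto the orthogonal complement of the range of $\Phi$. In all three parts, $j/n\lesssim1/N$, so $\|\Phi^\top\Phi-I\|\le1/2$ with high probability. Exceptional events contribute negligibly to the expectations below.

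\paragraph{Preliminaries.}
We have $\|\Phi^\top\Phi-I\|_2\le3e$, and
\[
\E\|\Phi^\top\Phi-I\|_2^2=\frac1n\Big(\int\Big(\sum_{a\le j}\phi_a^2\Big)^2-j\Big)\ge\frac{j^2-j}n.
\]
Hence
\begin{equation}\label{gramlower}
\E\err_j^2\ge cj/n.
\end{equation}
Next, let $A$ be a matrix that commutes with $\hat\Pi$, and let $\Phi'$ consist of some columns of $\Phi$. Then $QA\Phi'=QA(I-\hat\Pi)\Phi'+Q\hat\Pi A\Phi'$. Both $\|(I-\hat\Pi)\Phi'\|_2$ and $\|Q\hat\Pi\|_2$ are at most $e$. Therefore
\begin{equation}\label{commute}
\|QA\Phi'\|_2\le(\|QA\|+\|A\Phi'\|)\,e.
\end{equation}

\paragraph{Proof of (i).}
In view of \eqref{gramlower}, it suffices to prove $\E\err_j^2\ge c\mu_jt/N$ when $\mu_jt\le c_0$, for a small constant $c_0$. Put $\Psi=\E\,\Phi^\top\GL\Phi$ and $Y=\GL\Phi-\Phi\Psi$. By (C2), $\|\Psi\|\le C\mu_j$. Conditioning each row of $Y$ on its own observation gives
\[
\E\|Y\|_2^2\ge\frac{n-1}{n^2t^2}\sum_{a\le j}\int\operatorname{Var}\big(w_t(x,X_1)(\phi_a(x)-\phi_a(X_1))\big)\,dx.
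\]
By (C2), $w_t^2\ge ct^{-d/2}k_{c't}$ for some $c'>0$. The integrated second moment is thus at least $ct^{1-d/2}\mu_a$. The integrated squared mean is at most $Ct\mu_j$. Since $t\le Cc_0$, we obtain $\E\|Y\|_2^2\ge cj\mu_j/(Nt)$.

The matrix $\Phi^\top\GL\Phi$ is a U-statistic of order two. By \eqref{cluster}, the Hilbert--Schmidt norm of its kernel is at most $Cj\mu_jt^{-1}w_t(x,y)|x-y|^2$. Hoeffding's variance formula, applied to both terms of $\Phi^\top Y=(\Phi^\top\GL\Phi-\Psi)-(\Phi^\top\Phi-I)\Psi$, gives
\[
\E\|\Phi^\top Y\|_2^2\le C\frac{j^2\mu_j^2}n\le C(\mu_jt)^{1+d/2}\frac{j\mu_j}{Nt}.
\]
Now $\|Q\GL\Phi\|_2^2=\|QY\|_2^2\ge\|Y\|_2^2-2\|\Phi^\top Y\|_2^2$. For small $c_0$, it follows that $\E\|Q\GL\Phi\|_2^2\ge cj\mu_j/(Nt)$. By Bernstein's inequality, $\|\GL\|\le C/t$ with high probability. The claim follows from \eqref{commute} with $A=\GL$ and $\Phi'=\Phi$.

\paragraph{Proof of (ii).}
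Let $\theta=e^{-\mu_jt}$. If $\theta\ge(\log n)^{-C_0}$, the claim follows from (i) and \eqref{gramlower}. Otherwise we have $N^{-1/2}+t\le3\theta\le3(\log n)^{-C_0}$ and $1\le\mu_jt\le\log n$. Put $A=I-t\GL$ and
\[
I_-=\{a\le j:\mu_a\ge\mu_j-1/t\},\qquad I_+=\{b>j:\mu_b\le\mu_j+1/t\}.
\]
Let $\Phi_\pm$ be the matrices with columns $S\phi_i$, $i\in I_\pm$. By \eqref{gram} and \eqref{crude},
\[
\|QA\|+\|A\Phi_-\|\lesssim\theta,\qquad\|\Phi_+^\top(I-Q)\|\lesssim N^{-1/2}.
\]
Together with \eqref{commute}, this gives
\begin{equation}\label{upperblock}
\|\Phi_+^\top A\Phi_-\|_2\lesssim\theta e+\theta\sqrt{j/N}.
\end{equation}

The variance of an entry of $\Phi_+^\top A\Phi_-$ is at least the variance of its H\'ajek projection. The latter equals $n^{-1}\operatorname{Var}\chi_{ab}(X_1)$, where
\[
\chi_{ab}(x)=\phi_a(x)\phi_b(x)-\frac{n-1}n\int w_t(x,y)(\phi_a(x)-\phi_a(y))(\phi_b(x)-\phi_b(y))\,dy.
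\]
Replacing $\frac{n-1}nw_t$ by $k_t$ turns $\chi_{ab}$ into $(e^{-\mu_at}+e^{-\mu_bt})\phi_a\phi_b-K(\phi_a\phi_b)$. By (C1) and (C2), therefore,
\[
\sum_{a\in I_-,\,b\in I_+}\|\chi_{ab}+K(\phi_a\phi_b)\|^2\lesssim\theta^2t^{-d}.
\]
The functions $K(\phi_a\phi_b)$ have mean zero. With $\Pi_\pm(x,y)=\sum_{i\in I_\pm}\phi_i(x)\phi_i(y)$, estimates \eqref{cluster}, \eqref{weyl} and (C2) give
\[
\sum_{a,b}\|K(\phi_a\phi_b)\|^2=\iint k_{2t}\,\Pi_-\Pi_+\,dx\,dy=\frac1{(2\pi)^{2d}}\int_{A_-}\int_{A_+}e^{-2t|\xi-\xi'|^2}\,d\xi'\,d\xi+r,
\]
where $|r|\lesssim ht^{-d}$ and $A_\pm=\{\xi\in\R^d:0\le\pm(|\xi|^2-\mu_j)\le1/t\}$. These two annuli are adjacent and have width $\gtrsim1/h$, so the double integral is $\gtrsim t^{-d}$. Since $h$ and $\theta$ are at most $(\log n)^{-C_0/2}$, we conclude that
\[
\E\|\Phi_+^\top A\Phi_-\|_2^2\gtrsim t^{-d}/n\gtrsim j/N.
\]
The last term in \eqref{upperblock} can now be absorbed. This leaves $\E e^2\gtrsim j/(\theta^2N)\gtrsim j\eps_j^2$.

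\paragraph{Proof of (iii).}
Let the eigenspace of $\mu_j$ have dimension $k\asymp j^{1-1/d}$, with $\lfloor k/2\rfloor$ of its indices being at most $j$. The matrix $\GL$ is unchanged when the sample is transformed by an element of $O(d+1)$, and this group acts irreducibly on the eigenspace. Hence $p=\E\|\hat\Pi S\phi\|^2$ is the same for all unit vectors $\phi$ in the eigenspace. The indices up to $j$ give $\E e^2\ge\lfloor k/2\rfloor(1-p)$.

Let $\Phi_+$ contain the columns $S\phi_b$ for the remaining indices of the eigenspace. Then $\|\hat\Pi\Phi_+\|_2\le\|\Phi^\top\Phi_+\|_2+2e$ with high probability, and $\E\|\Phi^\top\Phi_+\|_2^2\le Ckj/n$. Thus $kp\le C\E e^2+Ckj/n$. Since $j/n\le C/N$, the two inequalities give $\E e^2\ge ck$.\qed

\appendix
\section{Appendix}

\subsection{A perturbation bound}

Eigenvalues $\lambda_i(\cdot)$ are listed in increasing order.

\begin{lemma}\label{lem:pert}
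Let $A$ be a symmetric operator on a Euclidean space $\mathcal H$ of dimension $n$. Let $\hat A$ be a symmetric $n\times n$ matrix with ordered eigenvectors $u_i$, and let $R:\mathcal H\to\R^n$ satisfy $\|R^*R-I\|\le1/10$. For $s>0$, put
\[
V=R^*\hat AR-A,\qquad W=(|A|+s)^{-1/2},\qquad\delta=\|WVW\|.
\]
Then every unit vector $\phi\in\ker A$ satisfies
\[
\sum_{i:\,|\lambda_i(A)|\ge s}\langle u_i,R\phi\rangle^2\le C\big(\|W^2V\phi\|^2+\delta^4\big),
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
We may assume that $\delta\le1/10$. Since $\pm V\le\delta(|A|+s)$, the min-max principle gives $|\lambda_i(A+V)-\lambda_i(A)|\le\delta(|\lambda_i(A)|+s)$. It also shows that $\lambda_i(A+V)$ equals $\lambda_i(\hat A)$ times a factor in $[0.9,1.1]$. Hence $|\lambda_i(A)|\ge s$ implies $|\lambda_i(\hat A)|\ge s/2$. The sum is therefore at most $5\|Rx\|^2$, where
\[
Rx=(\hat A-\mathrm is)^{-1}\hat AR\phi.
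\]
Multiplying by $R^*(\hat A-\mathrm is)$ and rearranging, we find
\[
x=(A-\mathrm is)^{-1}\big(V\phi-Vx+\mathrm is(R^*R-I)x\big).
\]
We have $|A-\mathrm is|^{-1}\le\sqrt2\,W^2$, $\|W\|\le s^{-1/2}$ and $W^{-1}\phi=\sqrt s\,\phi$. Consequently,
\[
\|W^{-1}x\|\le\sqrt2\big(\delta\sqrt s+(\delta+0.1)\|W^{-1}x\|\big),
\]
so that $\|W^{-1}x\|\le2\delta\sqrt s$. Using the equation for $x$ once more gives
\[
\|x\|\le\sqrt2\,\|W^2V\phi\|+\sqrt2\,s^{-1/2}\delta\|W^{-1}x\|+0.1\|x\|,
\]
and the claim follows.
\end{proof}

\subsection{A concentration inequality}

We use the matrix Freedman inequality \cite{T}. Let $\xi_i$ be symmetric $k\times k$ martingale differences with $\|\xi_i\|\le b$ and $\|\sum_i\E[\xi_i^2\mid\mathcal F_{i-1}]\|\le v^2$. Then
\[
\mathbb P\Big(\Big\|\sum_i\xi_i\Big\|\ge y\Big)\le2k\exp\Big(-\frac{y^2/2}{v^2+by/3}\Big).
\]
Below, $\E_i$ denotes integration with respect to $X_i$ only.

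\begin{lemma}\label{lem:conc}
Let $Z$ be a matrix-valued function of at most $n$ independent variables $X_i$, with at most $n$ rows and columns. For each $i$, let $Z_i$ be a matrix and $\Omega_i$ an event of high probability, both not depending on $X_i$. Suppose that $\|Z\|,\|Z_i\|\le n^C$, and that on $\Omega_i$ the matrix $D_i=Z-Z_i$ satisfies
\[
\|D_i\|\le b,\qquad\|\E_iD_iD_i^*\|\vee\|\E_iD_i^*D_i\|\le v^2/n.
\]
Then, with high probability, $\|Z-\E Z\|\lesssim v+b$ up to a negligible term.
\end{lemma}

\begin{proof}
By dilation, we may assume that all matrices are symmetric. Let $\mathcal F_i=\sigma(X_1,\dots,X_i)$. Then $Z-\E Z=\sum_i\E[D_i-\E_iD_i\mid\mathcal F_i]$. Replacing $D_i$ by $\mathbf 1_{\Omega_i}D_i$ changes this sum by a matrix of negligible expected norm. The new summands are martingale differences of norm at most $2b$. By Jensen's inequality for the matrix square, their conditional second moments have norm at most $v^2/n$. Apply the matrix Freedman inequality with $y=(v+b)\log^2n$.
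\end{proof}

In particular, if $Z$ is a sum of $n$ i.i.d.\ positive semi-definite matrices of norm at most $b$, then with high probability
\begin{equation}\label{psd}
\|Z-\E Z\|\lesssim\sqrt{b\|\E Z\|}+b.
\end{equation}

\subsection{Eigenvalue estimates}

\begin{lemma}\label{lem:sums}
Let $j>m$, $\mu=\mu_j\le\rho^{-2}\le n^3$ and $g\in(0,1]$. Put $a_i=|\nabla\phi_i(x)|^2+\mu\phi_i(x)^2$ and $d_i=|\mu_i-\mu|+g\mu$. Then, uniformly in $x\in\M$,
\[
\sum_{\mu_i\le\rho^{-2}}\frac{a_i}{d_i}\lesssim\rho^{-d}+\frac{j^{1-1/d}}g,\qquad
\sum_{\mu_i\le\rho^{-2}}\frac{a_i}{d_i^2}\lesssim\rho^{2-d}+\frac1\mu\Big(\frac jg+\frac{j^{1-1/d}}{g^2}\Big).
\]
\end{lemma}

\begin{proof}
Group the numbers $\sqrt{\mu_i}$ into intervals of length one, and apply \eqref{cluster}. Consider first the range $\mu_i\le4\mu$. In the interval at distance $l\ge0$ from $\sqrt\mu$, the $a_i$ sum to at most $C\mu j^{1-1/d}$, and $d_i\ge c(l\sqrt\mu+g\mu)$. Summing over $0\le l\le C\sqrt\mu$ bounds the two sums over this range by
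\[
C\Big(\frac{j^{1-1/d}}g+j\log n\Big)\qquad\text{and}\qquad\frac C\mu\Big(\frac{j^{1-1/d}}{g^2}+\frac jg\Big).
\]
In the range $\mu_i>4\mu$, the interval around $\lambda$ contributes at most $C\lambda^{d-1}$ and $C\lambda^{d-3}$, respectively. Summing over $2\sqrt\mu\le\lambda\le1/\rho$ gives at most $C\rho^{-d}$ and $C(\rho^{2-d}+j/\mu)\log n$. Since $j\le C\rho^{-d}$, the claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AV} S. Armstrong and R. Venkatraman. Optimal convergence rates for the spectrum of the graph Laplacian on Poisson point clouds. arXiv:2312.08149, 2023.
\bibitem{BN} M. Belkin and P. Niyogi. Laplacian eigenmaps for dimensionality reduction and data representation. \emph{Neural Comput.} 15, 2003.
\bibitem{BIK} D. Burago, S. Ivanov and Y. Kurylev. A graph discretization of the Laplace--Beltrami operator. \emph{J. Spectr. Theory} 4, 2014.
\bibitem{CG} J. Calder and N. Garc\'ia Trillos. Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. \emph{Appl. Comput. Harmon. Anal.} 60, 2022.
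\bibitem{CGL} J. Calder, N. Garc\'ia Trillos and M. Lewicka. Lipschitz regularity of graph Laplacians on random data clouds. \emph{SIAM J. Math. Anal.} 54, 2022.
\bibitem{CLY} S. Y. Cheng, P. Li and S.-T. Yau. On the upper estimate of the heat kernel of a complete Riemannian manifold. \emph{Amer. J. Math.} 103, 1981.
\bibitem{CW} X. Cheng and N. Wu. Eigen-convergence of Gaussian kernelized graph Laplacian by manifold heat interpolation. \emph{Appl. Comput. Harmon. Anal.} 61, 2022.
\bibitem{D} V. Divol. Spectral stability of empirical metric-measure Laplacians. arXiv:2608.23150, 2026.
\bibitem{GGHS} N. Garc\'ia Trillos, M. Gerlach, M. Hein and D. Slep\v cev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator. \emph{Found. Comput. Math.} 20, 2020.
\bibitem{GLV} N. Garc\'ia Trillos, C. Li and R. Venkatraman. Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds. arXiv:2506.00171, 2025.
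\bibitem{GO} A. Gloria and F. Otto. An optimal variance estimate in stochastic homogenization of discrete elliptic equations. \emph{Ann. Probab.} 39, 2011.
\bibitem{H} L. H\"ormander. The spectral function of an elliptic operator. \emph{Acta Math.} 121, 1968.
\bibitem{JW} M. Jirak and M. Wahl. Relative perturbation bounds with applications to empirical covariance operators. \emph{Adv. Math.} 412, 2023.
\bibitem{SSW} W. Schlag, C. Shubin and T. Wolff. Frequency concentration and location lengths for the Anderson model at small disorders. \emph{J. Anal. Math.} 88, 2002.
\bibitem{SW} B. Stankewitz and M. Wahl. Higher-order spectral perturbation expansions II: Kernel matrices and manifold learning. arXiv:2606.16373, 2026.
\bibitem{T} J. A. Tropp. Freedman's inequality for matrix martingales. \emph{Electron. Commun. Probab.} 16, 2011.
\bibitem{W} M. Wahl. A kernel-based analysis of Laplacian Eigenmaps. arXiv preprint, February 2024.
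\bibitem{X} B. Xu. Derivatives of the spectral function and Sobolev norms of eigenfunctions on a closed Riemannian manifold. \emph{Ann. Global Anal. Geom.} 26, 2004.
\end{thebibliography}

\end{document}
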